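\documentclass[12pt,a4paper]{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newenvironment{pf}{\textbf{Proof\ }}{\hfill$\Box$\smallskip}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\supp}{\operatorname{supp}}
\title{Skew Schur polynomials and monotone circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

A semistandard tableau of shape $\la/\mu$ is a filling of the cells of $\la$
outside $\mu$ by positive integers, weakly increasing along rows and strictly
increasing down columns. The skew Schur polynomial
$s_{\la/\mu}(x_1,\ldots,x_k)$ is the sum, over such tableaux with entries at
most $k$, of the product of the variables indexed by the entries. Thus the
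eight tableaux of shape $(2,2)/(1)$ with $k=3$ give
\begin{equation}\label{small}
s_{(2,2)/(1)}(x_1,x_2,x_3)=(x_1+x_2)(x_1+x_3)(x_2+x_3).
\end{equation}
The general theory can be found in \cite{Mac}.

The right side of (\ref{small}) uses only addition and multiplication.
A \emph{monotone circuit} is an arithmetic circuit with these two operations,
whose inputs are variables and positive real constants. The least size of such
a circuit for a polynomial is its \emph{semiring complexity}.

If subtraction is allowed, the Jacobi--Trudi determinant computes
$s_{\la/\mu}$ in polynomial size. Division will do in place of subtraction.
Koev showed this for $\mu=\emptyset$, and Fomin, Grigoriev and
Koshevoy~\cite{FGK} gave subtraction-free circuits of size
$O((k+\la_1)^5)$ for all skew shapes. They asked whether Schur functions can
be computed in polynomial size with neither operation
\cite[Problem~3.2]{FGK}, and suspected that they cannot. The question is
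repeated in \cite[\S2]{FGNS}, with size measured against $k$ and $|\la|$.

The classical lower bounds for monotone circuits \cite{Sch,JS} depend only on
which monomials occur, and they do not help here. Grigoriev and
Koshevoy~\cite{GK} conjectured an exponential bound of this kind for skew
shapes, but Woo and Yong~\cite{WY} disproved it. Bounds that depend on the
coefficients are known for certain other polynomials \cite{Y,Sr,CDM}. We know
of no earlier superpolynomial bound for any family of Schur or skew Schur
polynomials.

We answer the question for skew Schur polynomials, in the negative. We give an
explicit infinite family of shapes $\la/\mu$ and integers $k$ for which the
semiring complexity of $s_{\la/\mu}(x_1,\ldots,x_k)$ is at least
\begin{equation}\label{bound}
m^{\sqrt{\log m}/(\log\log m)^2},\qquad m=k+|\la|.
\end{equation}
(Here $\log$ is to base 2.) So division cannot be removed from the skew
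algorithm of \cite{FGK} at polynomial cost. We do not settle the case
$\mu=\emptyset$, which is the literal form of the problem in \cite{FGNS}; the
last section explains where we use $\mu\ne\emptyset$.

The proof shows that a small monotone circuit must treat almost every long
column of the shape as indivisible, and then that such a circuit cannot compute
the Jacobi--Trudi determinant. The second step depends on the Euclidean pricing
theorem of OpenAI~\cite{OAI}, a preprint result which we quote as
Theorem~\ref{price} in the form given by Raz~\cite{Raz}. Raz used it to bound
non-commutative circuits, and we follow \cite{OAI,Raz} in the way we apply it.

\section{Skew shapes}

For a positive integer $\nu$ put
$$n=2^\nu,\quad d=\nu^2,\quad L=dn,\quad W=12d^2L,\quad p=35W,$$
$$N=2np,\quad M=10^5n^3N^3,\quad k=4dM,$$
and let $h_j=2dM+(j-\frac12)M$ for $1\le j\le2d$. Start with a rectangle of
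$d$ rows and $L+d$ columns. Extend its first $d$ columns downwards to lengths
$h_d,\ldots,h_1$, and its last $d$ columns upwards to lengths
$h_{d+1},\ldots,h_{2d}$. The result is a skew shape $\la/\mu$, which we take
to meet the first row and the first column. It has $2d$ \emph{long} columns and
$L-d$ \emph{short} columns of length~$d$. Write
$f=s_{\la/\mu}(x_1,\ldots,x_k)$.

\begin{thm}\label{main}
Let $C=\lfloor\sqrt\nu/(\log\nu)^{9/5}\rfloor$. For all sufficiently large
$\nu$, every monotone circuit for $f$ has more than $n^{C-41}$ gates.
\end{thm}

Since $n\le k+|\la|\le n^{11}$ for large $\nu$, this gives (\ref{bound}).

We shall work with those terms of $f$ which are nearly as light as possible.
Suppose that each variable has a nonnegative integer weight, and that weights
add over sets and over monomials. Let $\Gamma$ be a set of $h$ variables and let
$w$ be the weight of the $h$-th lightest variable of all. Call a variable
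\emph{misplaced} for $\Gamma$ if it is lighter than $w$ and outside $\Gamma$,
or heavier than $w$ and inside $\Gamma$. Its \emph{cost} is the distance of its
weight from~$w$, which is at least~1. The weight of $\Gamma$ exceeds the least
weight of an $h$-set by the total cost of its misplaced variables.

Each column of a tableau is a set of variables. The \emph{excess} of a monomial
of $f$ is the total cost over the columns of a tableau giving that monomial.
It equals the weight of the monomial minus a constant, so the choice of tableau
is immaterial.

We use two weightings. Divide the variables into a block $\Om_0$ of size $2dM$
and blocks $\Om_1,\ldots,\Om_{2d}$ of size~$M$. The \emph{coarse} weight is $j$
on $\Om_j$. Next, for each $j\ge1$, take a \emph{splitting}
$$\Om_j=F_j\sqcup\La_j\sqcup Z_j,\qquad|\La_j|=N,\quad|F_j|=|Z_j|.$$
The splittings will be chosen in the next section. The \emph{fine} weight is 0
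on $\Om_0$, and is $3j-2$, $3j-1$ and $3j$ on $F_j$, $\La_j$ and $Z_j$
respectively. For the column of length $h_j$ the value of $w$ is $j$ in the
coarse weighting and $3j-1$ in the fine one. For a short column it is 0 in both.

Let $f_0$ be the sum of the terms of $f$ of coarse excess at most $W$, and
$f_1$ the sum of those of fine excess at most~$W$. The \emph{support} of a
polynomial is its set of exponent vectors. Distances and diameters of such
vectors are taken in the $\ell_1$ norm $\|\cdot\|$.

\begin{lem}\label{face}
Every term of $f_1$ is a term of $f_0$. For $z\in\supp f_0$ and $j\ge1$, let
$z^{(j)}$ be the restriction of $z$ to $\Om_j$, with $2d-j$ subtracted from each
entry. Then $z^{(j)}$ is within distance $W$ of a $0$--$1$ vector with $M/2$
ones. If $z\in\supp f_1$, then $z^{(j)}$ is within distance $W$ of a $0$--$1$
vector which is $1$ on $F_j$ and $0$ on~$Z_j$.
\end{lem}
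\begin{pf}
A variable misplaced in the coarse weighting is misplaced in the fine one, at
no smaller cost. This proves the first statement. For the others, a tableau of
excess at most $W$ has at most $W$ misplacements. Apart from these, the $2d-j$
columns longer than $h_j$ contain $\Om_j$, the shorter columns avoid $\Om_j$,
and the column of length $h_j$ has $M/2$ entries in~$\Om_j$. In the fine
weighting this column also contains $F_j$ and avoids $Z_j$, apart from
misplacements.
\end{pf}

Fix a subset $\La'_j\subset\La_j$ of size $(n-1)p$ for each~$j$. The
\emph{$j$-width} of a set of exponent vectors is the difference between the
greatest and least values on it of $\sum_{i\in\La'_j}z_i$. The $j$-width of a
polynomial is that of its support. By Lemma~\ref{face},
\begin{equation}\label{totalwidth}
\mbox{the $j$-width of $f_1$ is at most }(n-1)p+2W<np.
\end{equation}

A \emph{pairing} is an involution $\sigma$ of $\{1,\ldots,2d\}$ which exchanges
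$\{1,\ldots,d\}$ with $\{d+1,\ldots,2d\}$. Its \emph{pairs} are the sets
$\{j,\sigma(j)\}$. The next lemma finds every pairing inside~$f_1$.
Prescribing the entries of a Jacobi--Trudi matrix by a choice of variables is
also the idea behind \cite{CKL}.

\begin{lem}\label{subst}
Let $\sigma$ be a pairing. There is a substitution, replacing each variable in
$\La'_j$ by a complex multiple of a new variable $t_j$ and every other variable
by a complex number, which takes $f_1$ to a signed monomial times
\begin{equation}\label{target}
\prod_{j=1}^d\ \sum_{a=0}^{n-1}\bigl(t_jt_{\sigma(j)}\bigr)^{ap}.
\end{equation}
\end{lem}
\begin{pf}
We use the formula $f=\det(e_{\la'_i-\mu'_c-i+c})$ of \cite[I.5]{Mac}, where
$e_r$ is the $r$-th elementary symmetric polynomial. For our shape, after
reversing the first $d$ rows, it reads
\begin{equation}\label{JT}
f=\pm\det\begin{pmatrix}V&0\\E&V'\end{pmatrix}.
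\end{equation}
Here, for $1\le r,c\le L$, we have $E_{rc}=e_{c-r}$ and
\begin{align*}
V_{jc}&=e_{h_j+c-\kappa_j},&\kappa_j&=d+1-j&&(1\le j\le d),\\
V'_{cj}&=e_{h_j+\kappa_j-c},&\kappa_j&=L+j-2d&&(d<j\le2d).
\end{align*}
The upper right block vanishes because every $h_j$ is at least $(k+M)/2$, so
that its subscripts exceed~$k$. Each entry of $V$ or $V'$ has the form
$e_{h_j+\tau}$ with $|\tau|<L$.

For $j\le d$ and $0\le a<n$ let $c=(j-1)n+a+1$, and put
$$\tau_{j,a}=c-\kappa_j,\qquad\tau_{\sigma(j),a}=\kappa_{\sigma(j)}-c.$$
To specify the substitution on a set $\Gamma$ of variables it is enough to give
the polynomial $\prod_{i\in\Gamma}(1+x_i\zeta)$. When $\Gamma$ is $\Om_0$, $F_j$
or $Z_j$ we make this $1+\zeta^{|\Gamma|}$. For $\La'_j$ and
$\La_j\setminus\La'_j$ we make it, respectively,
$$\sum_{a=0}^{n-1}(t_j\zeta)^{ap}\qquad\mbox{and}\qquad
1+\sum_{a=0}^{n-1}\zeta^{(n-a)p+\tau_{j,a}}+\zeta^{(n+1)p}.$$
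The product of these two is the polynomial of~$\La_j$. For $|\tau|<L$ its
coefficient of $\zeta^{N/2+\tau}$ is $t_j^{ap}$ if $\tau=\tau_{j,a}$, and is 0
if $\tau$ is none of the $\tau_{j,a}$. Moreover, in the polynomial of each of
$\Om_0$, $F_j$, $\La_j$ and $Z_j$, every term other than the first and last has
degree at distance at least $p-L$ from both ends.

Now multiply each variable by $\ep$ raised to its fine weight, where $\ep$ is
an indeterminate. Since $p-L>L$, the polynomials $e_1,\ldots,e_L$ become zero.
So $E$ becomes the identity and $f$ becomes $\pm\det(VV')$.

Let $w_j$ be the least fine weight of an $h_j$-set. A contribution to
$e_{h_j+\tau}$ comes from choosing one term in the polynomial of each weight
class. Unless we choose the last term in all classes lighter than $\La_j$ and
the first term in all heavier classes, at least $p-L$ variables are misplaced.
Hence
$$e_{h_j+\tau}\longmapsto\ep^{w_j+(3j-1)\tau}
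\Bigl(\chi_{j,\tau}\prod_{i<j}t_i^{(n-1)p}+O(\ep^{p-L})\Bigr),$$
where $\chi_{j,\tau}$ is the coefficient of $\zeta^{N/2+\tau}$ found above.

Each term of $\det(VV')$ contains one such entry for each~$j$, and its sum of
the numbers $(3j-1)\tau$ is at most $12d^2L=W$ in absolute value. Excess is
measured from $\sum_jw_j$. So the main terms have excess at most~$W$, and the
error terms have excess at least $p-L-W>W$. The image of $f_1$ is therefore
found by dropping the error terms and setting $\ep=1$. After removal of the
monomials $\prod_{i<j}t_i^{(n-1)p}$, the $(j,j')$ entry of $VV'$ is then
$\sum_a(t_jt_{j'})^{ap}$ if $j'=\sigma(j)$, and 0 otherwise. Its determinant
is (\ref{target}) up to sign.
\end{pf}

\section{The decomposition}

From now on $\nu$ is large. In a circuit, a product gate has two incoming edges,
a sum gate has one or two, and every gate leads to the output. We write $[v]$
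for the polynomial computed at the gate $v$, and $A(v)$ for its support.

We also need the \emph{context} $B(v)$, which records what may later multiply
$[v]$. The context of the output is $\{0\}$. For any other gate $v$ it is the
union of the following sets, one for each edge from $v$ to a gate~$u$:
\begin{itemize}
\item $B(u)$, if $u$ is a sum gate;
\item $B(u)+A(v'')$, if $u$ is the product of $v$ and $v''$.
\end{itemize}
There is no cancellation in a monotone circuit, so $A(v)+B(v)$ is contained in
the support of the output.

\begin{lem}\label{trunc}
Let $\Phi$ be a monotone circuit of size $s$ for a polynomial whose monomials
have weight at most $n^{10}$. Any nonempty sum of nonzero weighted homogeneous
components of this polynomial has a monotone circuit $\Phi'$ of size
$O(sn^{20})$ with the following property. For each gate $v'$ of $\Phi'$ there is
a gate $v$ of $\Phi$ with $A(v')\subseteq A(v)$ and $B(v')\subseteq B(v)$.
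\end{lem}
\begin{pf}
All monomials at all gates have weight at most $n^{10}$. Replace each gate $v$
by gates computing the nonzero components of $[v]$ from those of its inputs, in
the usual way, and associate all these gates with~$v$. Add the required
components of the output, associating the extra gates with the output, and
discard unused gates. The first inclusion is clear. The second follows by
induction from the output downwards, since each new edge either enters a sum
gate associated with the same $v$ or copies an edge of~$\Phi$.
\end{pf}

The following lemma, applied to a support and its context, says that the two
can rarely both vary on~$\La_j$. The diameter of a set of vectors \emph{on} a
set of coordinates means that of its restriction to those coordinates.

\begin{lem}\label{random}
Let $|\Om|=M$, and let $A,B\subset\mathbb{Z}^\Om$ be finite and nonempty.
Suppose that each element of $A+B$ is within distance $W$ of a $0$--$1$ vector
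with $M/2$ ones. Call a splitting $(F,\La,Z)$ of $\Om$ \emph{bad} if
\begin{description}
\item{(i)} some element of $A+B$ is within distance $W$ of a $0$--$1$ vector
which is $1$ on $F$ and $0$ on $Z$, and
\item{(ii)} both $A$ and $B$ have diameter greater than $34W$ on $\La$.
\end{description}
Then a uniformly random splitting is bad with probability at most $1/n$.
\end{lem}
\begin{pf}
Identify subsets of $\Om$ with $0$--$1$ vectors. Let $\cg$ be the family of
$M/2$-subsets within distance $2N$ of $A+B$. The union $G$ of $F$ and a random
half of $\La$ is a uniformly random $M/2$-subset, and (i) implies $G\in\cg$.
So we may assume that $\cg$ has density greater than $1/n$ among the
$M/2$-subsets. We shall show that (ii) is then unlikely.

Let $a,a'\in A$ and $b,b'\in B$, and let $\supp$ of a vector denote its set of
nonzero coordinates. Comparing $a+b$ with $a'+b$ gives
\begin{equation}\label{diff}
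\Bigl|\sum_{i\in\Om}(a_i-a'_i)\Bigr|\le2W,\qquad
\|(a-a')|_S\|\le|S\cap\supp(a-a')|+2W
\end{equation}
for every $S\subseteq\Om$, and likewise for $b-b'$. At a coordinate where
$a\ne a'$ and $b\ne b'$, one of the four sums $a+b$, $a+b'$, $a'+b$, $a'+b'$
lies outside $\{0,1\}$. Each sum has at most $W$ such coordinates, so
\begin{equation}\label{cross}
|\supp(a-a')\cap\supp(b-b')|\le4W.
\end{equation}

For each $G\in\cg$ fix an expression $G=a(G)+b(G)+r(G)$ with $a(G)\in A$,
$b(G)\in B$ and $\|r(G)\|\le2N$. Let $G$ and $G'$ be independent and uniform
in~$\cg$. Let $X$ be the set of coordinates at which $a(G)$ and $a(G')$ differ
with probability at least $1/8$, and define $Y$ in the same way from~$b$.
Averaging (\ref{cross}) gives $|X\cap\supp(b-b')|\le32W$ for \emph{all}
$b,b'\in B$. By (\ref{diff}), $B$ has diameter at most $34W$ on~$X$. Similarly
$A$ has diameter at most $34W$ on~$Y$.

Next we bound $Y_0=\Om\setminus(X\cup Y)$. Put $\theta_i=\Pr(i\in G)$. For
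$i\in Y_0$,
\begin{equation}\label{coord}
\tfrac12-2(\theta_i-\tfrac12)^2=\Pr(G_i\ne G'_i)
\le\tfrac14+2\Pr(r(G)_i\ne0).
\end{equation}
The entropy of $G_i$ is at most $1-2(\theta_i-\frac12)^2$ bits, and
$|\cg|\ge2^M/(n\sqrt{2M})$. By subadditivity of entropy,
$$2\sum_i(\theta_i-\tfrac12)^2\le\log(n\sqrt{2M})\le N.$$
Summing (\ref{coord}) over $Y_0$ now gives $|Y_0|\le20N$.

As $W\le N$, it follows from (\ref{diff}) that $A$ has diameter at most $56N$
on $\Om\setminus X\subseteq Y\cup Y_0$, and then that $\sum_{i\in X}a_i$ varies
by at most $58N$ over~$A$. The corresponding sums for $b(G)$ and $r(G)$ vary by
at most $34N$ and $4N$. Hence $|G\cap X|$ takes at most $100N$ values on~$\cg$.
Let $x=\min(|X|,M-|X|)$. If $x>0$, a uniformly random $M/2$-subset meets $X$ in
any given number of elements with probability at most
$$\frac{2^x}{\sqrt x}\cdot\frac{2^{M-x}}{\sqrt{M-x}}\cdot\frac{\sqrt{2M}}{2^M}
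\le\frac2{\sqrt x}.$$
So in every case $x\le(200nN)^2$.

If $|X|=x$, then $A$ has diameter at most $34W$ outside $X\cup Y_0$. Otherwise
$B$ has diameter at most $34W$ outside $\Om\setminus X$. Either way, (ii)
requires $\La$ to meet a fixed set of at most $10^5n^2N^2$ coordinates. This
has probability at most $10^5n^2N^3/M=1/n$.
\end{pf}

We say that a gate $v$ \emph{owns} $j$ if the $j$-width of $A(v)$ is at least
$p$ and that of $B(v)$ is less than~$p$. It \emph{shares} $j$ if both widths
are at least~$p$. Let $I_v$ be the set of indices that $v$ owns.

\begin{prop}\label{owner}
Suppose that $f$ has a monotone circuit of size at most $n^{C-41}$. Then there
are splittings, a monotone circuit $\Phi_1$ for $f_1$ of size at most $n^C$,
and a pairing $\sigma$ such that
\begin{description}
\item{(i)} each gate of $\Phi_1$ shares at most $2C$ indices;
\item{(ii)} if $d/2\le|I_v|\le3d/2$, then at least $d/4$ pairs have exactly one
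element in~$I_v$.
\end{description}
\end{prop}
\begin{pf}
In both weightings the monomials of $f$ have weight at most $n^{10}$.
Lemma~\ref{trunc} gives a circuit $\Phi_0$ for $f_0$, which does not depend on
the splittings. Once these are chosen, a second application gives a circuit
$\Phi_1$ for~$f_1$. Both circuits have size at most $n^C$.

Choose the splittings independently at random. For a gate $v$ of $\Phi_0$,
restrict $A(v)$ and $B(v)$ to $\Om_j$ and subtract $2d-j$ from each entry of the
vectors in the first set. By Lemma~\ref{face} these sets satisfy the hypothesis
of Lemma~\ref{random}. The chance that more than $2C$ of the splittings are bad
for $v$ is at most $(2d/n)^{2C+1}<n^{-C}$. So we can fix splittings of which at
most $2C$ are bad for any one gate.

Let a gate $v'$ of $\Phi_1$ share $j$, and let $v$ be its associated gate in
$\Phi_0$. Since $A(v')+B(v')\subseteq\supp f_1$ and $p>34W$, Lemmas~\ref{face}
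and~\ref{trunc} show that the $j$-th splitting is bad for~$v$. This proves~(i).

The sets $I_v$ are now fixed, and we choose $\sigma$ at random. Let $I_v$ have
$a$ elements in $\{1,\ldots,d\}$ and $b$ in $\{d+1,\ldots,2d\}$. The number of
pairs inside $I_v$ is hypergeometric with mean $ab/d$. By Hoeffding's
inequality it exceeds this mean by more than $d/16$ with probability at most
$e^{-d/128}<n^{-C}$. So for some $\sigma$ this happens for no gate. Then at
least $a+b-2ab/d-d/8$ pairs have exactly one element in $I_v$, and this is at
least $d/4$ when $d/2\le a+b\le3d/2$.
\end{pf}

We keep these choices, and cut $\Phi_1$ into small pieces by means of the gate
quotients of Valiant, Skyum, Berkowitz and Rackoff~\cite{VSBR}. Put
$$\Delta=\sqrt{4\pi\ln4d},\qquad q=\lceil400C\Delta\rceil^2,\qquad K=8d/q.$$
Note that $q\le d/2$ and $K+1\le d$. A \emph{pattern} $(\cp,D)$ consists of a
partition $\cp$ of $\{1,\ldots,2d\}$ and a set $D$ of at most $2CK$ indices.
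We require that each part of $\cp$ has fewer than $q$ elements, and that at
least $d/4$ pairs are contained in no part. There are at most $(4d)^{2d}$
patterns.

\begin{prop}\label{decomp}
The polynomial $f_1$ is a sum of at most $n^{CK}$ products, each of at most $K$
nonzero polynomials with nonnegative coefficients. Each product has a pattern
$(\cp,D)$, and an assignment of its factors to parts of $\cp$, with the
following property. If $j\notin D$ and a factor has $j$-width at least $p$,
then that factor is assigned to the part containing~$j$.
\end{prop}
\begin{pf}
If $v$ feeds $u$, then $A(u)$ contains a translate of $A(v)$ and $B(v)$ contains
a translate of $B(u)$. So $I_v\subseteq I_u$. The two inputs of a product gate
own disjoint sets, as the context of each contains a translate of the support
of the other. Input gates own nothing, and by Lemma~\ref{subst} the output owns
every index. The \emph{level} of $v$ is $\lfloor|I_v|/q\rfloor$.

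Call all edges into a sum gate \emph{heavy}, and label them~1. At a product
gate, call heavy one edge from an input owning at least as many indices as the
other, and label it with the polynomial computed by the other input. Let $[u:v]$
be the sum, over all heavy paths from $v$ to $u$, of the product of the labels.
In particular $[u:u]=1$. Then $[u]$ is the sum of $[u:v][v]$ over the input
gates~$v$. If $u$ has positive level, we follow each heavy path down from $u$
until the level first drops, and obtain
\begin{equation}\label{expand}
[u]=\sum[u:v]\,[v']\,[v''].
\end{equation}
The sum is over the heavy edges from $v'$ to $v$ with $[u:v]\ne0$, where $v$ has
the same level as $u$ and $v'$ has smaller level. When $v$ is a product gate
$v''$ is its other input; otherwise the factor $[v'']$ is absent. There are at
most $2n^C$ summands.

Start at the output and apply (\ref{expand}) repeatedly to the factors $[v']$
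and $[v'']$, until all of them have level~0. The levels of $v'$ and $v''$ are
smaller than that of $u$, and their sum is at most that of~$u$. By induction, a
gate of level $l\ge1$ needs at most $2l-1$ applications in any one product. As
$l\le2d/q$, we obtain at most $(2n^C)^{K/2}\le n^{CK}$ products with at most $K$
factors each.

Fix one product. Give a factor $[u:v]$ the \emph{type} $I_u\setminus I_v$, and a
factor $[u]$ of level 0 the type~$I_u$. The types are disjoint and have fewer
than $q$ elements. Let $\cp$ consist of the nonempty types and a singleton for
each remaining index. Assign each factor to its type, or to any part if its
type is empty. Let $D$ be the union, over the factors, of the sets of indices
shared by the gate~$u$. Then $|D|\le2CK$.

Suppose that $[u:v]$ has $j$-width at least $p$, where $j\notin D$. Both $A(u)$
and $B(v)$ contain a translate of its support. So $u$ owns $j$ and $v$ does not,
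and $j$ lies in the type of this factor. The case of a factor of level 0 is
immediate.

It remains to find $d/4$ pairs contained in no part. Consider the chain of
gates $u,v,v',\ldots$ that starts at the output, each $v'$ becoming the next
$u$. For each gate in the chain, every part lies inside or outside the set it
owns. The sizes of these sets decrease from $2d$ to less than~$q$. If one of
them lies in $[d/2,3d/2]$, Proposition~\ref{owner}(ii) supplies the pairs.
Otherwise the size falls from above $3d/2$ to below $d/2$ in one step. This step
goes from some $v$ to $v'$, because $|I_u\setminus I_v|<q$. Then $v''$, if
present, also owns fewer than $d/2$ indices. So more than $d/2$ indices of $I_v$
are in no type. They form singleton parts, and they meet at least $d/4$ pairs.
\end{pf}

\section{The lower bound}

A \emph{placed tensor} is a complex tensor each of whose indices is assigned a
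\emph{site} in $\mathbb{R}^d$. Several indices may have the same site. For a
finite nonempty $S\subset\mathbb{R}^d$ let
$$\delta(S)=\sqrt{2\pi}\ \Ex\max_{y\in S}\langle g,y\rangle,$$
where $g$ is a standard Gaussian vector. For two points this is their Euclidean
distance $|y-y'|$. A \emph{label} with $r$ values on $S$ is the tensor with one
index at each point of $S$, ranging over $r$ values, whose entry is 1 when all
the indices agree and 0 otherwise.

The following is \cite[Theorem~2]{Raz}, where it is attributed to \cite{OAI}.

\begin{thm}[Euclidean pricing]\label{price}
There is a function $H$ from placed tensors to $[0,\infty)\cup\{-\infty\}$,
finite on nonzero tensors, with these properties.
\begin{description}
\item{(i)} $H$ is additive on tensor products.
\item{(ii)} Applying at each site a linear map to the joint space of the indices
there does not increase~$H$. Indices with a single value may be inserted or
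deleted without changing~$H$.
\item{(iii)} A label with $r$ values on $S$ has $H=\delta(S)\log r$.
\item{(iv)} If $r$ tensors have the same format and placement, with set of sites
$S$, then $H$ of their sum is at most $\delta(S)\log r$ plus the greatest of
their values of~$H$.
\end{description}
\end{thm}

We call $H$ the \emph{price}. We need three estimates for~$\delta$. In the last
one it is essential that the error is quadratic in~$\rho$.

\begin{lem}\label{geom}
Let $y$ be a unit vector, and $U$ a nonempty set of at most $2d$ vectors of
length at most $\rho\le1/2$. Then
$$\delta(U)\le\rho\Delta,\qquad\delta(U\cup\{y\})\le1+\rho\Delta,\qquad
\delta(U\cup\{y,-y\})\le2+\rho^2\Delta^2.$$
\end{lem}
\begin{pf}
The expected maximum of $r$ centred Gaussian variables of variance at most
$\rho^2$ is at most $\rho\sqrt{2\ln r}$. Hence
$\delta(U)\le\delta(U\cup\{0\})\le\rho\Delta$. Also
$\delta(U\cup\{y\})\le\delta(\{0,y\})+\delta(U\cup\{0\})$, which gives the
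second estimate.

For the third, write $g=\gamma y+g'$ with $g'$ orthogonal to $y$, and let $Z$ be
the maximum of $\langle g',u\rangle$ over $u\in U\cup\{0\}$. Then $Z$ is
independent of $\gamma$, and the maximum defining $\delta$ is at most
$|\gamma|+\max(0,Z-|\gamma|/2)$. The density of $|\gamma|$ is at most
$\sqrt{2/\pi}$, so $\delta(U\cup\{y,-y\})\le2+2\,\Ex Z^2$. Finally
$\Pr(Z>\rho r)\le2de^{-r^2/2}$ for $r>0$, whence
$2\,\Ex Z^2\le4\rho^2(\ln2d+1)\le\rho^2\Delta^2$.
\end{pf}

Let $y_1,\ldots,y_d$ be an orthonormal basis and put $y_{\sigma(j)}=-y_j$. Let
$\varphi$ be a polynomial in $t_1,\ldots,t_{2d}$ of degree less than $np$ in
each variable. We define a placed tensor $\Theta(\varphi)$ with indices
$0\le\alpha_j<p$ at $-y_j$ and $0\le\beta_j<(n+1)p$ at~$y_j$. Its entry at
$(\alpha,\beta)$ is the coefficient of $t^\beta$ in $t^\alpha\varphi$. Thus
$\Theta$ is linear in~$\varphi$. The multipliers $t^\alpha$ play a part like
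that of the shifts in the method of shifted partial derivatives~\cite{GKKS}.
They make a dependence of low degree on $t_j$ almost free.

Apply the substitution of Lemma~\ref{subst} for our pairing~$\sigma$. Divide
$f_1$, and each product in Proposition~\ref{decomp}, by $\prod_jt_j^{o_j}$, where
$o_j$ is the least value of $\sum_{i\in\La'_j}z_i$ on $\supp f_1$. The supports
of the products lie in that of $f_1$. So by (\ref{totalwidth}) the results are
polynomials of degree less than $np$ in each variable. Let $\varphi$ be the one
coming from $f_1$, and $\varphi_{\cp,D}$ the sum of those coming from products
with pattern $(\cp,D)$.

In a nonzero entry of $\Theta(\varphi)$ the index $\beta_j$ is a constant plus
$\alpha_j+a_jp$, where $a_j=a_{\sigma(j)}$, by (\ref{target}). So $\beta_j$
determines both $\alpha_j$ and $a_j$. Linear maps at the sites therefore turn
$\Theta(\varphi)$ into a product of $2d$ labels with $p$ values and $d$ labels
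with $n$ values, each on two antipodal sites. Hence
\begin{equation}\label{lower}
H(\Theta(\varphi))\ge4d\log p+2d\nu.
\end{equation}

Each pattern is cheaper than this. We show it by collecting each part at a point
displaced slightly towards its sites, adapting the wire construction of
\cite{OAI} and \cite[Lemma~5.2]{Raz}.

\begin{prop}\label{cheap}
For every pattern,
$$H(\Theta(\varphi_{\cp,D}))\le
4d\log p+2d\nu+4d\log2d-\frac{d\nu}{640\Delta^2q}.$$
\end{prop}
\begin{pf}
Take a product with this pattern. In each of its factors remove the power of
$t_j$ corresponding to the least value of $\sum_{i\in\La'_j}z_i$ on the support
of that factor. Its degree in $t_j$ is then at most its $j$-width. What remains
of these powers after division by $t_j^{o_j}$ is a nonnegative power of~$t_j$.
Treat this as an extra factor, assigned to the part containing~$j$. By
(\ref{totalwidth}) the degrees in $t_j$ of all the factors add up to less
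than~$np$.

Introduce new variables $T_j$, and in each factor replace $t_j^{ap+r}$, where
$0\le r<p$, by $T_j^at_j^r$. Then multiply together the factors assigned to each
part. Doing this for every product gives
$$\varphi_{\cp,D}=\sum_\theta\prod_{R\in\cp}\psi_{\theta,R}(t,T)
\qquad\mbox{when }T_j=t_j^p\mbox{ for all }j,$$
where $\theta$ takes at most $n^{CK}$ values. Each product on the right has
degree less than $n$ in $T_j$ and less than $(K+1)p\le dp$ in~$t_j$. For
$j\notin D$, the variable $T_j$ occurs only in the $\psi_{\theta,R}$ with
$j\in R$.

Multiply by $t^\alpha$. The degree in $t_j$ is still less than $2dp$, so we can
interpolate in $t_j$ at $2dp$ fixed points $\xi_j$. Let $\ell_{\xi_j}$ be the
Lagrange polynomials. For $j\in D$ interpolate also in $T_j$, at $n$ fixed
points $a_j$, with Lagrange polynomials $\ell_{j,a_j}$. For $j\notin D$ simply
expand in powers of $T_j$, and put $\ell_{j,a_j}(T_j)=T_j^{a_j}$ for
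$0\le a_j<n$. This gives
\begin{equation}\label{interp}
t^\alpha\varphi_{\cp,D}=\sum_{\theta,\xi,a}\ \prod_{j=1}^{2d}
\Bigl(\xi_j^{\alpha_j}\,\ell_{\xi_j}(t_j)\,\ell_{j,a_j}(t_j^p)\Bigr)
\prod_{R\in\cp}c_R(\theta,\xi,a).
\end{equation}
Here the number $c_R$ depends on $a$ only through the $a_j$ with $j\in R\cup D$.

Let $\rho=1/(80\Delta^2\sqrt q)$, and give each part $R$ the \emph{centre}
$$u_R=\frac\rho{\sqrt q}\sum_{j\in R}y_j.$$
Then $|u_R|\le\rho$. Let $U$ be the set of centres. Consider the tensor product
of the following labels:
\begin{itemize}
\item $\theta$, on $U$;
\item for each $j$, the label $\xi_j$ on $U\cup\{y_j,-y_j\}$;
\item for $j\in D$, the label $a_j$ on $U\cup\{y_j\}$;
\item for $j\notin D$, the label $a_j$ on $\{u_R,y_j\}$, where $j\in R$.
\end{itemize}
At $u_R$ multiply by $c_R$ and sum out the indices. At $-y_j$ send $\xi_j$ to
the vector $(\xi_j^{\alpha_j})_{\alpha_j}$. At $y_j$ send $(\xi_j,a_j)$ to the
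vector of coefficients of $t_j^{\beta_j}$ in
$\ell_{\xi_j}(t_j)\ell_{j,a_j}(t_j^p)$. By (\ref{interp}) these linear maps
produce $\Theta(\varphi_{\cp,D})$. So its price is at most the sum of the prices
of the labels.

For $j\in R$ we have
$$|y_j-u_R|\le\tfrac12\bigl(1+|y_j-u_R|^2\bigr)
\le1-\langle y_j,u_R\rangle+\rho^2/2.$$
The inner product is $\rho/\sqrt q$ if $\sigma(j)\notin R$, and 0 otherwise.
The first case holds for at least $d/2$ indices, and so for at least
$d/2-2CK\ge d/4$ indices outside~$D$. By Lemma~\ref{geom} the labels have total
price at most
$$2d(2+\rho^2\Delta^2)\log(2dp)
+\nu\Bigl(2d+d\rho^2-\frac{d\rho}{4\sqrt q}+3CK\rho\Delta\Bigr).$$
Now $\log(2dp)\le2\nu$, and the choices of $\rho$ and $q$ give
$$4\rho^2\Delta^2+\rho^2\le\frac\rho{16\sqrt q},\qquad
3CK\rho\Delta=\frac{24Cd\rho\Delta}q\le\frac{d\rho}{16\sqrt q}.$$
The total is therefore at most
$4d\log p+2d\nu+4d\log2d-d\nu\rho/(8\sqrt q)$, which is the stated bound.
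\end{pf}

We can now finish the proof of Theorem~\ref{main}. Suppose that $f$ has a
monotone circuit of size at most $n^{C-41}$, so that all the above applies. The
tensor $\Theta(\varphi)$ is the sum of at most $(4d)^{2d}$ tensors
$\Theta(\varphi_{\cp,D})$, and its set of sites has $\delta\le\Delta$. Combining
Theorem~\ref{price}(iv) with (\ref{lower}) and Proposition~\ref{cheap} gives
$$\frac\nu{640\Delta^2q}\le(2\Delta+4)\log4d.$$
But $\Delta=O(\sqrt{\log\nu})$ and $q=O(C^2\log\nu)$. So this says that
$$\nu=O\bigl(C^2(\log\nu)^{7/2}\bigr)=O\bigl(\nu/(\log\nu)^{1/10}\bigr),$$
which is false for large~$\nu$. Theorem~\ref{main} follows.

\section{An example}

The substitution of Lemma~\ref{subst} can be followed by hand when $\nu=1$. Then
$d=1$, $n=L=2$, $W=24$ and $p=840$. The shape is a ribbon whose three columns
have lengths $h_1$, $1$ and $h_2$, and (\ref{JT}) is
$$f=\det\begin{pmatrix}
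e_{h_1}&e_{h_1+1}&0\\
1&e_1&e_{h_2+1}\\
0&1&e_{h_2}
\end{pmatrix}
=e_1e_{h_1}e_{h_2}-e_{h_1}e_{h_2+1}-e_{h_1+1}e_{h_2}.$$
There is only one pairing. It has $\tau_{1,a}=a$ and $\tau_{2,a}=1-a$, so the
polynomials of $\La_1$ and $\La_2$ are
$$(1+t_1^p\zeta^p)(1+\zeta^{p+1}+\zeta^{2p}+\zeta^{3p})
\quad\mbox{and}\quad
(1+t_2^p\zeta^p)(1+\zeta^p+\zeta^{2p+1}+\zeta^{3p}).$$
Their coefficients of $\zeta^{2p}$ and $\zeta^{2p+1}$ are $1$ and $t_1^p$ for
the first, and $t_2^p$ and $1$ for the second. Hence $e_1$ becomes 0, and the
main terms of the other entries are
$$\begin{array}{ll}
e_{h_1}\mapsto\ep^{w_1},&e_{h_1+1}\mapsto\ep^{w_1+2}t_1^p,\\[3pt]
e_{h_2}\mapsto\ep^{w_2}t_1^pt_2^p,\qquad&e_{h_2+1}\mapsto\ep^{w_2+5}t_1^p.
\end{array}$$
The main terms of $f$ are thus
$$-\ep^{w_1+w_2}\,t_1^p\,(\ep^5+\ep^2t_1^pt_2^p).$$
Both have excess at most $W$, so $f_1$ becomes $-t_1^p(1+t_1^pt_2^p)$.

The product $e_1e_{h_1}e_{h_2}$, which treats the three columns independently,
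has the same support as $f$ and a small monotone circuit. The substitution sends
it to zero. What survives comes entirely from the conditions along the rows of
the tableau.

\section{Remarks}

The lower bound passes to any family of polynomials from which skew Schur
polynomials arise by setting variables to zero. Schubert polynomials form one
such family.

\begin{prop}
The Schubert polynomials of $321$-avoiding permutations of $r$ letters do not
have semiring complexity bounded by a polynomial in~$r$.
\end{prop}
\begin{pf}
By Billey, Jockusch and Stanley~\cite{BJS}, $s_{\la/\mu}$ is the stable Schubert
polynomial of a $321$-avoiding permutation of $O(|\la|)$ letters. Prefix $k$
fixed points to this permutation; it still avoids $321$. Its Schubert polynomial
becomes $s_{\la/\mu}(x_1,\ldots,x_k)$ when the variables after $x_k$ are set to
zero. This does not increase semiring complexity, so (\ref{bound}) applies.
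\end{pf}

The circuits in \cite{FGK} have positive integer constants. We have allowed all
positive real constants, so the bound holds in their model too. We do not know
whether the true complexity is exponential.

The columns that extend upwards are needed only in Lemma~\ref{subst}. A column
extending downwards controls a row of the Jacobi--Trudi matrix, and one
extending upwards controls a column. A row and a column can be joined by a
bilinear form of large rank, here~$n$. When $\mu=\emptyset$ all $2d$ long
columns control rows. A determinant is alternating in its rows, so as a bilinear
function of $d$ of them and $d$ others it has rank at most $\binom{2d}d$, in
place of~$n^d$. This is too small to pay for the $(4d)^{2d}$ patterns. The
problem for straight shapes therefore remains open.

\end{document}
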